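# Correlation in the Local Field Factors and the Electron-Electron Interaction at High Density

Claude

*Autonomous unpublished manuscript*

## Abstract

The effective interaction between two electrons in the three-dimensional electron gas is built from the density and spin local field factors $G_+(q)$ and $G_-(q)$. At intermediate wave vectors, the effect of correlation on these factors has been known only numerically. We calculate the first two correlation terms of their high density expansion analytically.

For $0<q<2k_F$ the leading term is negative and proportional to $\sqrt{r_s}$, although neither $q=0$ sum rule contains such a term. It is absent above $2k_F$. The next term is proportional to $r_s\ln r_s$, and its coefficient is an elementary function of $q$. Both terms are the same for $G_+$ and $G_-$.

A scaling function joins the two sides of $2k_F$ and gives $G_\pm(2k_F)=\pi^2/6-(2\pi/3)\,q_{TF}/k_F+\dots$. These results describe how screening begins to remove the exchange peak, and they fix two further orders of the Kukkonen-Overhauser interaction.

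## I. Introduction

Theories of pairing, magnetism and transport in metals need the interaction between two electrons in the presence of all the others. For the electron gas, Kukkonen and Overhauser (KO) expressed this interaction through two local field factors [1]. Sum rules fix these factors at the two ends of the wave vector range. Scattering on the Fermi surface involves the region in between.

Kukkonen and Chen calculated the spin factor by Variational Diagrammatic Monte Carlo for $r_s=1$–$5$ and proposed quadratic formulas for both factors [2]. They found that the high density data rise above the quadratic and then drop near $2k_F$, and they left the explanation open.

This paper treats the problem analytically in the limit $r_s\to0$. The results are asymptotic expansions in many-body perturbation theory, of the same kind as the Gell-Mann–Brueckner correlation energy [3]. The ring diagrams are evaluated explicitly, and the other diagrams are excluded by power counting.

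## II. Electron-Electron Interaction

With a rigid background, the static KO interaction is

$$
V_{ee}=v\left[1-\frac{(1-G_+)^2Q}{1+(1-G_+)Q}-\frac{G_-^2Q}{1-G_-Q}\,\vec\sigma_1\cdot\vec\sigma_2\right]. \tag{1}
$$

Here $v=4\pi e^2/q^2$, $Q=v\Pi^0$, and $\Pi^0$ is the Lindhard function. The local field factors are defined from the proper density and spin polarizations by $1/\Pi_\pm=1/\Pi^0-vG_\pm$.

We set $\hbar=m=k_F=1$ and write $c=q/2k_F$. The small parameter is $\lambda=q_{TF}/k_F$, with $\lambda^2=4e^2/\pi=0.663\,r_s$. Then $\Pi^0=L/\pi^2$ and $Q=\lambda^2L/4c^2$, where

$$
L(c)=\frac12+\frac{1-c^2}{4c}\ln\left|\frac{1+c}{1-c}\right|. \tag{2}
$$

The formulas of Ref. [2] are $G_+=(1-\kappa_0/\kappa)(q/q_{TF})^2$ and $G_-=(1-\chi_0/\chi)(q/q_{TF})^2$, where $\kappa$ is the compressibility and $\chi$ the spin susceptibility. Both reduce to $c^2$ at high density. Kaplan and Kukkonen later fitted the data of Refs. [2,4] with forms that also have the correct large $q$ limit [5]. Monte Carlo calculations have since been extended to low density and finite temperature [6].

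The exchange-only factor $G_x(q)$ does not depend on density. It follows from the first order polarization of Engel and Vosko, which Qian derived rigorously [7]. Kukkonen pointed out that it peaks at 1.99 just below $2k_F$ and equals $\pi^2/6$ at $2k_F$ [8].

The screened diagrams that correct $G_x$ were studied by Geldart and Vosko [9] and by Richardson and Ashcroft [10]. The closest work to ours is a recent numerical evaluation by Kukkonen at $r_s=1$ and 2. It shows that these diagrams remove about half of the peak and account for the Monte Carlo data [11].

High density analyses have concentrated on long wavelengths. Ma and Brueckner found the gradient coefficient [12], which was recently reexamined [13], and Langreth and Vosko treated $q\sim q_{TF}$ [14]. We know of no analytic result for the correlation terms at $q\sim k_F$.

## III. Local Field Factors at High Density

For any fixed $c$ other than 0 and 1, our result is

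$$
\boxed{G_\pm(q)=G_x(q)+\lambda\,g_1(c)+\lambda^2\ln\lambda\;g_2(c)+O(\lambda^2).} \tag{3}
$$

The first coefficient vanishes for $c>1$. For $c<1$ it is

$$
g_1=-\frac{\pi c}{2L^2}\,J(c),\qquad J(c)=\int_0^\infty dy\;y\sqrt{R(y)}\;S(c,y), \tag{4}
$$

where

$$
R=1-y\arctan\frac1y,\qquad S=\int_0^1\frac{d\tau}{y^2+1-c^2(1-\tau^2)}-\frac1{1+y^2}. \tag{5}
$$

The second coefficient, on both sides of $2k_F$, is

$$
g_2=\frac{1-\ln2}{12}\,\frac{c\,M(c)}{L^2},\qquad M=\ln\left|\frac{1+c}{1-c}\right|+\frac{2c}{1-c^2}. \tag{6}
$$

Since $S>0$, correlation lowers both factors at every fixed $q$ between 0 and $2k_F$ when the density is high enough.

Equation (4) has a simple form. Without the factor $\sqrt R$ the integral is elementary, so

$$
g_1=-\frac{\pi}{2}\,\eta(c)\,\frac{c-\sqrt{1-c^2}\,\arcsin c}{L^2}, \tag{7}
$$

where $\eta$ is the mean of $\sqrt R$ with weight $yS$. The function $S$ is a series in $c^{2n}/(1+y^2)^{n+1}$ with positive coefficients. Raising $c$ therefore moves the weight to smaller $y$, where $R$ is larger, and $\eta$ increases. It starts at $\int_0^\infty 2y\sqrt R\,(1+y^2)^{-2}dy\approx0.47$. At $c=1$ we have $yS=-R'$, so $\eta(1)=J(1)=2/3$ exactly. Static Thomas-Fermi screening would give $\eta=1$, so the frequency dependence of the screening matters already at leading order.

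The two corrections cancel in $G_+-G_-$. They belong entirely to parallel spins, which is the channel identified numerically in Refs. [8,11].

The quadratic formulas have no $\sqrt{r_s}$ term. The fit of Ref. [5] has one in its large $q$ branch and none in its small $q$ branch. Equation (3) shows that the true pattern is the reverse.

For $q_{TF}\ll q\ll k_F$ the leading correction is $-(\pi/6)\eta(0)\lambda c^3$, which is not a term of a gradient expansion. It should join the function of Ref. [14] at $q\sim q_{TF}$, but we have not compared the two.

## IV. Effect of a Weak Density Modulation

We obtain $G_\pm$ from the energy of a weakly modulated gas, an approach used for the gradient expansion by Langreth and Perdew [15].

Let the Kohn-Sham potential be $2u\cos(\mathbf q\cdot\mathbf r)$, with equal signs for the two spins in the density channel and opposite signs in the spin channel. The electron number is fixed. The induced density or spin amplitude is $-\Pi^0u$, so the exchange-correlation energy per volume changes by $-vG_\pm(\Pi^0)^2u^2$.

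Apart from a constant per electron, the exchange and ring energies sum to

$$
\frac12\int\frac{d\omega}{2\pi}\,\mathrm{Tr}\ln\left[1+v\Pi_u(i\omega)\right],
$$

where $\Pi_u$ is the free polarization of the modulated gas. Write the diagonal element of $\Pi_u$, averaged over the direction of $\mathbf k$, as $\Pi^0(k,i\omega)+u^2P(k,\omega)$. The term in the energy that is linear in $P$ gives

$$
G_\pm=-\frac{1}{2v(q)\,\Pi^0(q)^2}\int\frac{d^3k\,d\omega}{(2\pi)^4}\,W(k,\omega)\,P(k,\omega), \tag{8}
$$

with $W=v/(1+v\Pi^0)$ evaluated at $(k,i\omega)$. Appendix C shows that the remaining ring term and the other diagrams add only $O(\lambda^2)$.

Replacing $W$ by $v$ in Eq. (8) gives $G_x$. We subtract this part and put $\omega=ky$ and $\ell=\pi^2\Pi^0(k,i\omega)$:

$$
G_\pm-G_x=\frac{\pi c^2}{L^2}\int_0^\infty dy\int_0^\infty k\,dk\;\frac{\lambda^2\ell}{k^2+\lambda^2\ell}\,P. \tag{9}
$$

The region where $k$ or $\omega$ is of order one or larger contributes $O(\lambda^2)$. When both are small, $\ell=R(y)[1+O(k^2)]$, and Appendix B gives

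$$
P=-\frac{\theta(1-c)}{k}\,\frac{yS(c,y)}{\pi c}-\frac{M(c)}{2\pi^2c}\left(R+yR'\right)+O(k), \tag{10}
$$

uniformly in $y$.

The remainder contributes $O(\lambda^2)$ because $R$ is integrable. The first term requires

$$
\int_0^\infty dk\,\frac{\lambda^2R}{k^2+\lambda^2R}=\frac\pi2\lambda\sqrt R
$$

and gives $\lambda g_1$. For the second term the $k$ integral is $-\lambda^2R\ln\lambda+O(\lambda^2)$, and

$$
\int_0^\infty R\,(R+yR')\,dy=\frac12\int_0^\infty R^2dy=\frac\pi6(1-\ln2).
$$

This gives $\lambda^2\ln\lambda\,g_2$ and completes Eq. (3).

The $1/k$ term has a direct meaning. For $q<2k_F$ the Bragg plane of the modulation cuts the Fermi sphere in a circle. Electrons on this circle can be scattered by $\mathbf q$ at no cost in energy, as at the hot spots of a metal near density wave order [16]. A density fluctuation of wave number $k$ is altered in a strip of width $k$ around the circle, by a relative amount $u^2/k^2$. Exchange collects this effect from every $k$. Screening removes the part with $k\lesssim q_{TF}$, which is a fraction of order $\lambda$. Above $2k_F$ there is no circle.

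## V. Local Field Factors near $2k_F$

At $c=1$ the coefficient $g_1$ jumps from $-4\pi/3$ to zero and $g_2$ diverges. Both features are rounded over a width $q_{TF}$. With $q=2+\delta$ and $X=\delta/\lambda$ fixed,

$$
G_\pm=G_x+\lambda F(X)+o(\lambda), \tag{11}
$$

$$
F(X)=\frac4\pi\int_0^\infty\!dy\int_{-1}^1\!\frac{\mu^2\,d\mu}{(\mu^2+y^2)^2}\int_0^\infty\!\frac{dk}{k}\,\frac{R}{k^2+R}\,\mathrm{Re}\left[\xi\ln\xi-X\ln|X|\right], \tag{12}
$$

where $\xi=X+k(\mu-iy)$.

To derive this we use the notation of Appendix A. The integrand of Eq. (A3) is identically equal to

$$
\frac{D}{\Delta^2}+D^2\left(\frac1\Delta-\frac1B\right),\qquad D=\frac1A-\frac1{A'}. \tag{13}
$$

When $k$, $\omega$ and $\delta$ are all of order $\lambda$, only a small cap around $\mathbf p=-\hat{\mathbf q}$ contributes to $P$ at order $1/k$. Outside the cap, the regular expansion of Appendix B starts at order $k^0$.

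At depth $d$ in the cap, $\Delta=2d+\delta$ and the cross section has area $2\pi d$. To leading order $A'=k_z-i\omega$ and $D=-2k_z/(k_z^2+\omega^2)$, with $z$ along $\mathbf q$. The first term of Eq. (13) is odd in $k_z$ and averages to zero. For the second we use

$$
\int_0^{d_0}\frac{2\pi d\;\mathrm{d}d}{2d+Y}\simeq\frac\pi2\,Y\ln Y+a_0+a_1Y,\qquad |Y|\ll d_0\ll1,
$$

with real $a_0$ and $a_1$. The constant cancels between the two terms. The linear term drops out because $\mathrm{Re}\,A'$ is odd in $k_z$. Thus

$$
P=\frac1{2\pi^2}\Big\langle D^2\,\mathrm{Re}\big[(\delta+A')\ln(\delta+A')-\delta\ln|\delta|\big]\Big\rangle, \tag{14}
$$

where the brackets average over the direction of $\mathbf k$. Inserting Eq. (14) in Eq. (9) and rescaling $k$ by $\lambda$ gives Eq. (12).

The function $F$ obeys a reflection identity. Reversing both $X$ and $\mu$ turns $\xi$ into $-\xi^*$. The two phases add to $-\pi$, so the two real parts in Eq. (12) add to $-\pi ky$. Using $y\int_{-1}^1\mu^2(\mu^2+y^2)^{-2}d\mu=-R'$, we find

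$$
F(X)+F(-X)=2\pi\int_0^\infty\sqrt R\,R'\,dy=-\frac{4\pi}3. \tag{15}
$$

Setting $X=0$ gives

$$
\boxed{G_\pm(2k_F)=\frac{\pi^2}6-\frac{2\pi}3\,\frac{q_{TF}}{k_F}+o(\sqrt{r_s})\approx1.645-1.706\sqrt{r_s}.} \tag{16}
$$

Expanding Eq. (14) for $|\delta|\gg k$ returns both terms of Eq. (10) with $c\to1$. Hence

$$
F(X)\simeq-\frac{4\pi}3\,\theta(-X)+\frac23(1-\ln2)\frac{\ln|X|}{X},\qquad|X|\gg1. \tag{17}
$$

Correlation lowers the curve below $2k_F$ and raises it for $q_{TF}\ll q-2k_F\ll k_F$, so it flattens the steep drop of $G_x$. Because the leading term goes as $\sqrt{r_s}$, it is already ten percent of $G_x(2k_F)$ at $r_s=0.01$. This explains why the exchange peak is eroded at densities far above those of metals.

## VI. Electron-Electron Interaction: Explicit Results

At fixed $q$, $Q$ is of order $\lambda^2$. Inserting Eq. (3) in Eq. (1) gives

$$
\begin{aligned}
\frac{V_{ee}}v={}&1-Q\left[(1-G_x)^2+G_x^2\,\vec\sigma_1\cdot\vec\sigma_2\right]\\
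&+2Q\left(\lambda g_1+\lambda^2\ln\lambda\;g_2\right)\left[1-G_x-G_x\,\vec\sigma_1\cdot\vec\sigma_2\right]+O(\lambda^4).
\end{aligned} \tag{18}
$$

Exchange supplies the first line. The second line contains the new terms, of orders $r_s^{3/2}$ and $r_s^2\ln r_s$.

For backscattering, Eq. (16) gives the spin dependent part

$$
V_{ee}^{\rm spin}(2k_F)=-v\,\frac{\pi^4\lambda^2}{288}\left[1-\frac{8\lambda}\pi+o(\lambda)\right]\vec\sigma_1\cdot\vec\sigma_2. \tag{19}
$$

The quadratic formulas give $\lambda^2/8$ in place of $\pi^4\lambda^2/288$. They are too small by a factor of 2.7 as $r_s\to0$, and the bracket shows how correlation begins to close this gap.

Two limitations should be kept in mind. The KO form is itself an approximation to the scattering amplitude, and we have taken it as given. Also, $\lambda$ is already 0.81 at $r_s=1$, where the two terms of Eq. (16) nearly cancel and the Monte Carlo value is about one. The truncated series therefore cannot replace the data at metallic densities. It supplies limits that a fit or a calculation covering all densities must satisfy.

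## VII. Summary

The static density and spin local field factors have been expanded through order $r_s\ln r_s$ at every fixed wave vector other than 0 and $2k_F$. A $\sqrt{r_s}$ term appears when the Bragg plane cuts the Fermi sphere. It is negative, it involves only parallel spins, and it is largest in magnitude just below $2k_F$. The region around $2k_F$ has been obtained to order $\sqrt{r_s}$.

The term of order $r_s$ remains to be calculated. It requires the second order exchange diagrams, and it is the first term that distinguishes $G_+$ from $G_-$.

## Appendix A: Polarization of the Modulated Gas

Let $H=\hat p^2/2+2u\cos(\mathbf q\cdot\mathbf r)$ and $\Delta_\pm=\pm\mathbf p\cdot\mathbf q+q^2/2$. The Bloch states, with energies $E_p$, are

$$
\psi_p=|\mathbf p\rangle-u\sum_\pm\frac{|\mathbf p\pm\mathbf q\rangle}{\Delta_\pm}+O(u^2).
$$

Summed over spin, the diagonal polarization is

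$$
\Pi_u=4\,\mathrm{Re}\int\frac{d^3p}{(2\pi)^3}\,n(E_p)\,\big\langle\psi_p\big|\,(H-E_p+\mathbf k\cdot\hat{\mathbf p}+k^2/2-i\omega)^{-1}\big|\psi_p\big\rangle. \tag{A1}
$$

Its $u^2$ term is the same for either sign of $u$, and hence the same in the two channels. Define

$$
A=\mathbf k\cdot\mathbf p+\tfrac12k^2-i\omega,\qquad t=\mathbf k\cdot\mathbf q,\qquad A'=A+t,\qquad \Delta=\Delta_+,\qquad B=\Delta+A'.
$$

The operator being inverted is $K+tN$, where $K=H-E_p+A$ and $N$ has eigenvalue $j$ on $|\mathbf p+j\mathbf q\rangle$. We use the identity

$$
(K+tN)^{-1}=K^{-1}-tK^{-1}NK^{-1}+t^2K^{-1}N(K+tN)^{-1}NK^{-1}.
$$

Since $K\psi_p=A\psi_p$ and $N\psi_p=O(u)$, the matrix element through order $u^2$ is

$$
\frac1A-u^2\sum_\pm\frac1{\Delta_\pm^2A^2}\left[\pm t-\frac{t^2}{\Delta_\pm+A\pm t}\right]. \tag{A2}
$$

The $u^2$ change of $n(E_p)$ lies on the Fermi sphere and integrates to zero at fixed electron number. It multiplies the angular average $\langle1/A\rangle$, which is constant on that sphere, so it does not contribute. The two signs in Eq. (A2) contribute equally, which leaves the exact expression

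$$
P=-\frac1{\pi^3}\,\mathrm{Re}\int_{p<1}d^3p\,\left\langle\frac{t}{\Delta^2A^2}-\frac{t^2}{\Delta^2A^2B}\right\rangle. \tag{A3}
$$

For a smooth occupation function, the poles at $\Delta=0$ cancel between the states $\mathbf p$ and $\mathbf p+\mathbf q$. Each term may therefore be integrated as a Hadamard finite part before the zero temperature limit is taken. Equation (A3) is meant in this sense.

## Appendix B: Long Wavelength Expansion

Take $\omega=ky>0$ and $c\ne1$. In the second term of Eq. (A3), write the finite part as $\Delta^{-2}=(\Delta-i0)^{-2}+i\pi\delta'(\Delta)$. This gives $P=P_{\rm reg}-\mathrm{Im}\,Z/\pi^2$, where $P_{\rm reg}$ contains the $(\Delta-i0)^{-2}$ term and the first term of Eq. (A3), and

$$
Z=\int_{p<1}d^3p\,\left\langle\frac{t^2}{A^2A'}\,\delta'(\Delta)+D^2\,\delta(\Delta)\right\rangle,\qquad D=\frac t{AA'}. \tag{B1}
$$

For $c>1$, $Z$ vanishes.

Both parts can be expanded in powers of $k$, uniformly in $y$. The denominators $A$, $A'$, $B$ and $\Delta-i0$ all have negative imaginary parts. The contours in $\mathbf p$ and $\hat{\mathbf k}$ can thus be moved a fixed distance from their zeros, unless they are pinched at $k=y=0$. There are three cases to examine.

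- A pinch from $\Delta$ alone requires the Bragg plane to be tangent to the sphere. This occurs only at $c=1$.
- A pinch involving $A$ in $P_{\rm reg}$ requires $\hat{\mathbf k}\cdot\mathbf p$ to vanish and be stationary in $\hat{\mathbf k}$, so $\mathbf p=0$. There $\Delta\ne0$, and $\mathbf p$ can be displaced along $\hat{\mathbf k}$.
- A pinch in $Z$ requires a convex combination of $\mathbf p$ and $\mathbf p+\mathbf q$ to vanish, with $\hat{\mathbf k}\perp\mathbf q$. This is the center of the disc cut out by the plane, where $\mathbf p$ can again be displaced along $\hat{\mathbf k}$.

Reversing $\hat{\mathbf k}$ and taking the complex conjugate has the same effect on $A$ and $t$ as $k\to-k$ at fixed $y$. In every angular average, even powers of $k$ therefore have real coefficients and odd powers have imaginary ones. It follows that $P_{\rm reg}$ starts at order $k^0$, and that $\mathrm{Im}\,Z$ contains only odd powers.

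**Regular part.** Put $z=p_z$, so that $\Delta=q(z+c)$. To order $k^0$,

$$
\mathrm{Re}\left\langle \frac t{A^2}\right\rangle=-q\,\partial_zh,\qquad \left\langle \frac{t^2}{A^2}\right\rangle=-q^2\partial_z^2\Phi.
$$

Here $h=\mathrm{Re}\langle1/A\rangle=1/[2(p^2+y^2)]$ and $\Phi=\langle\ln|\hat{\mathbf k}\cdot\mathbf p-iy|\rangle$. The function $\Phi$ satisfies $\nabla^2\Phi=2h$ and $\Phi'(1)=R$.

The integrals of $\partial_zh$ and $\partial_z^2\Phi$ over the cross section at height $z$ are

$$
I_1=\pi z\left[\frac1{1+y^2}-\frac1{z^2+y^2}\right],\qquad I_2=\pi\ln\frac{1+y^2}{z^2+y^2}-2\pi(1-z^2)R.
$$

The second follows from $\partial_z^2=\nabla^2-\nabla_\perp^2$. Since $I_2(\pm1)=0$, integration by parts gives

$$
P_{\rm reg}=-\frac1{\pi^3q}\int_{-1}^1dz\left[\frac{I_2}{(z+c)^3}-\frac{I_1}{(z+c)^2}\right]=-\frac1{\pi^3q}\int_{-1}^1dz\,\frac{\frac12I_2'-I_1}{(z+c)^2}.
$$

The numerator is $\pi z\,[2R-1/(1+y^2)]=\pi z(R+yR')$. The finite part of $\int_{-1}^1z\,dz/(z+c)^2$ is $M(c)$. This gives the second term of Eq. (10).

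**Bragg plane part.** On the plane, $\mathbf p=(\boldsymbol\rho,-c)$ with $\rho^2<1-c^2$. We have $A=a-t/2$ and $A'=a+t/2$, where $a=\mathbf k_\perp\cdot\boldsymbol\rho+k^2/2-i\omega$.

Averaging over the sign of $k_z$ replaces $t^2/A^2A'$ by $aD^2$, and $t^3/A^2A'$ by $t^2D^2/2$. The derivative in $\delta'(\Delta)$ acts both on the integrand and on the Fermi step. The result is

$$
qZ=\int_{\rm disc}d^2\rho\,\left\langle D^2-\tfrac12k_z^2\,\partial_aD^2\right\rangle-\frac12\oint d\varphi\,\langle aD^2\rangle, \tag{B2}
$$

where the last integral runs around the rim of the disc.

Let $D_0$ be $D$ without the $k^2/2$ in $a$. The leading term $\langle D_0^2\rangle$ is real and does not contribute. At order $1/k$ the disc integrand is

$$
\tfrac12(k^2-k_z^2)\,\partial_aD_0^2=\tfrac12\,\mathbf k_\perp\cdot\nabla_\rho D_0^2 .
$$

This integrates to $\frac12\oint d\varphi\,(\mathbf k_\perp\cdot\boldsymbol\rho)D_0^2$, which cancels the corresponding part of the rim term. What remains is

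$$
q\,\mathrm{Im}\,Z=\pi\omega\langle D_0^2\rangle_{\rm rim}+O(k).
$$

On the rim, $\mathbf p$ and $\mathbf p+\mathbf q$ are unit vectors. The identity $\langle(\hat{\mathbf k}\cdot\mathbf w-iy)^{-2}\rangle=-1/(w^2+y^2)$, with a Feynman parameter for the cross term, gives $k^2\langle D_0^2\rangle=2S$. This yields the first term of Eq. (10).

## Appendix C: Remaining Diagrams

The ring energy also contains $-\frac14\int(d\omega/2\pi)\,\mathrm{Tr}(W\delta\Pi\,W\delta\Pi)$, where $\delta\Pi$ is first order in $u$. In the spin channel $\delta\Pi$ cancels between the two spins. In the density channel, the method of Appendix A gives

$$
\delta\Pi(\mathbf k+\mathbf q,\mathbf k)=-4u\,\mathrm{Re}\int_{p<1}\frac{d^3p}{(2\pi)^3}\left[\left(\frac1{\Delta_+}+\frac1{\Delta_-}\right)\frac1A-\frac t{\Delta AB}\right].
$$

The possible $1/k$ terms are the first term and the Bragg plane part $i\pi\,\delta(\Delta)D$ of the second. They integrate to imaginary values, by the symmetries $\mathbf p\to-\mathbf p$ and $\boldsymbol\rho\to-\boldsymbol\rho$ respectively. Hence $\delta\Pi=O(u)$ at small $k$.

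The two interaction lines carry $\mathbf k$ and $\mathbf k+\mathbf q$, so only one of them can have small momentum. The integral then converges even with bare lines. It is of order $e^4$ and adds $O(\lambda^2)$ to $G_+$.

Every term beyond the ring sum has at least two interaction lines. It could change Eq. (3) only through an infrared divergence, which we exclude by power counting.

A line with $k\sim\omega\ll1$ supplies $\int d^3k\,d\omega\,W\lesssim e^2\int k\,dk$ and two propagators of order $1/k$. It therefore costs $e^2$ times logarithms. Loops joined by three or more such lines are suppressed by phase space, as in the uniform gas.

The strip estimate of Section IV then limits the $u^2$ part of the first corrected polarization to $e^2u^2k^{-1}\ln^nk$. Closing the softest line on it gives $e^4u^2\int dk\,\ln^nk$, which converges at $k=0$ without screening. These terms add $O(\lambda^2)$ to $G_\pm$.

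Corrections to the screening inside $W$ multiply the $\lambda g_1$ term by a further $\lambda^2$, up to logarithms. Near $2k_F$ all of the omitted terms may acquire extra logarithms, but they remain $o(\lambda)$.

## Appendix D: Sum Rules and Other Checks

**Compressibility.** At $y=0$, Eq. (10) must give the change in the density of states $N_0$ of the modulated gas. The free energy shift is $-\Pi^0(q)u^2$, so

$$
\delta N_0=u^2N_0^2\,\frac{\partial^2\Pi^0}{\partial n^2}.
$$

At $k_F=1$, $N_0^2\partial_n^2=\partial_{k_F}^2-2\partial_{k_F}$. Applying this to the Lindhard function gives $-u^2M/2\pi^2c$, in agreement with Eq. (10) on both sides of $2k_F$.

**Large wave vector.** It is known that $G_\pm\to C(q/k_F)^2$, with $C=-(\pi/2k_F)\,d(r_s\varepsilon_c)/dr_s$ in atomic units [4,5]. Using $\varepsilon_c\simeq(1-\ln2)\pi^{-2}\ln r_s$ [3] gives

$$
C\simeq-\tfrac14(1-\ln2)\,\lambda^2\ln\lambda .
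$$

Equation (6) gives the same coefficient, because $cM/L^2\to-12c^2$.

**Static screening.** For a Yukawa interaction $v_Y=4\pi e^2/(k^2+\lambda^2)$, we set $R=1$ inside $W$. Section V then predicts a shift of $-\pi\lambda$ at $2k_F$. This can be checked against the standard first order polarization [7],

$$
\Pi^1=-\int\frac{d^3p\,d^3p'}{(2\pi)^6}\,v_Y(\mathbf p-\mathbf p')\,f_pf_{p'}\left(\frac1\Delta-\frac1{\Delta'}\right)^2,\qquad f_p=n_p-n_{p+q}.
$$

The difference $v_Y-v$ is concentrated at small momentum transfer and has total weight $-e^2\lambda$. At $q=2k_F$ the two Fermi spheres touch. For small momentum transfer, the overlap of the two cross sections has area $\pi\min(|\Delta|,|\Delta'|)$.

For any fixed nonzero $\Delta'-\Delta$, the principal value is

$$
\int d\Delta\;\mathrm{sgn}(\Delta\Delta')\,\min(|\Delta|,|\Delta'|)\left(\frac1\Delta-\frac1{\Delta'}\right)^2=-4 .
$$

Thus $\Pi^1$ changes by $-e^2\lambda/4\pi^2$. Dividing by $v(\Pi^0)^2=e^2/4\pi^3$ gives $-\pi\lambda$, as predicted.
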